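# A SHORT PROOF OF THE SCALING OF THE CHEMICAL DISTANCE IN LONG-RANGE PERCOLATION

Claude

*Autonomous unpublished manuscript*

Let sites $x,y\in\mathbb Z^d$ be joined independently with probability $|x-y|^{-s+o(1)}$, where $d<s<2d$. A theorem of Biskup states that the graph distance between two remote sites of the infinite component is $(\log|x-y|)^{\Delta+o(1)}$ in probability, with $\Delta=1/\log_2(2d/s)$. We give a short proof under the original hypotheses. The upper bound follows from one induction, driven by the Cauchy–Schwarz bound on the number of pivotal bonds. It needs no estimate on components in finite boxes, no sprinkling and no independence between scales. The lower bound is a streamlined form of an argument of Trapman. When the bond probabilities are comparable to $|x-y|^{-s}$, the proof determines the distance up to constant factors.

## 1. Introduction.

### 1.1. *Motivation.*

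In long-range percolation with decay exponent $s\in(d,2d)$, graph distances are polylogarithmic in Euclidean distances. Polylogarithmic upper bounds were found in [3, 10], and Biskup [6] identified the exponent as

$$(1.1)\qquad \Delta=\Delta(s,d)=\frac{\log 2}{\log(2d/s)}.$$

The value has a simple explanation: doubling the number of steps raises the Euclidean distance that one can cover to the power $2d/s$.

When all nearest-neighbor bonds are occupied, this explanation readily gives an upper bound. The theorem of [6], however, assumes only that there is a unique infinite component. One must then show that the long bonds one wishes to use are attached to one another by short paths, starting from a hypothesis that gives no quantitative information. This is the main difficulty in [6]. Our purpose is to show that counting pivotal bonds removes it.

Section 1.2 states the results and Section 1.3 compares the proof with earlier work. Section 2 is an informal outline. The proof itself is contained in Sections 3 and 4 and the Appendix.

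### 1.2. *The model and main result.*

Let $q:\mathbb Z^d\to[0,\infty)$ be an even function such that

$$(1.2)\qquad \lim_{|x|\to\infty}\frac{\log q(x)}{\log|x|}=-s.$$

The theorems below do not depend on the choice of norm, and we take $|\cdot|$ to be the $\ell^\infty$-norm. A *bond* is an unordered pair $e=\{x,y\}$ of distinct sites. Bonds are occupied independently, with probabilities

$$(1.3)\qquad p_e=p_{xy}=1-e^{-q(x-y)}.$$

We write $\omega_e$ for the indicator that $e$ is occupied. The *chemical distance* $D(x,y)\in\{0,1,\dots,\infty\}$ is the least number of bonds in an occupied path from $x$ to $y$.

THEOREM 1.1 (Biskup [6]). *Let $d\ge1$ and let* (1.2) *hold with $s\in(d,2d)$. Suppose that almost surely there is exactly one infinite component, $\mathscr C_\infty$. Then for every $\varepsilon>0$,*

$$(1.4)\qquad \lim_{|x|\to\infty}\mathbb P\Bigl(\Delta-\varepsilon\le\frac{\log D(0,x)}{\log\log|x|}\le\Delta+\varepsilon\ \Big|\ 0,x\in\mathscr C_\infty\Bigr)=1.$$

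In our proof the loss of $\varepsilon$ comes only from the imprecision of (1.2). A few extra lines therefore give the following.

THEOREM 1.2. *Suppose in addition that $|x|^sq(x)$ is bounded away from zero and infinity for large $|x|$. Then there are $c_1,c_2\in(0,\infty)$ such that*

$$(1.5)\qquad \lim_{|x|\to\infty}\mathbb P\bigl(c_1(\log|x|)^\Delta\le D(0,x)\le c_2(\log|x|)^\Delta\ \big|\ 0,x\in\mathscr C_\infty\bigr)=1.$$

The proof of Theorem 1.1 quotes two textbook inequalities for independent bonds; see [11], Chapter 2.

- *Harris–FKG inequality.* Increasing events satisfy $\mathbb P(\mathcal A\cap\mathcal B)\ge\mathbb P(\mathcal A)\mathbb P(\mathcal B)$.
- *BK inequality* [4]. If $\mathcal A_1,\dots,\mathcal A_r$ are increasing events depending on finitely many bonds, the probability that they are witnessed by pairwise disjoint sets of occupied bonds is at most $\prod_i\mathbb P(\mathcal A_i)$.

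The first serves only to handle the conditioning in (1.4), and the second is used only in the lower bound. Theorem 1.2 also uses the ergodicity of $\mathbb P$ under translations.

### 1.3. *Discussion.*

The upper bound in [6] has several layers. It starts from Berger's lemma ([5], Lemma 2.3) on large components in finite boxes, which is proved by a multiscale renormalization. A second renormalization, based on large deviations for the complete graph, upgrades these components to positive density. Two corollaries then supply well-connected sites, and a binary hierarchy of long bonds is built on those sites. As far as we know, this has remained the simplest proof of the upper bound in the generality of Theorem 1.1. The later papers [7, 8, 9] obtain finer results, but their lattice models contain all nearest-neighbor bonds. The recent extension of the finite-box estimates to other graphs [14] again uses renormalization.

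Here all of these layers are replaced by Lemmas 3.1, 3.2, 4.2 and 4.3, each of which has a proof of a few lines. From [6] we keep the doubly exponential scales, the doubling of path lengths and, in modified form, the notion of a dense site. The closest precedent for our induction is the proof of Berger's lemma in the corrected version of [5]. That proof also starts from uniqueness and lets densities decrease with the scale. It merges large clusters by sprinkling and an estimate for inhomogeneous random graphs, and it does not track distances.

The two lemmas of Section 3 are standard. Lemma 3.1 is the square-root bound on pivotal bonds (cf. [11], Section 2.5), and Lemma 3.2 is a counting argument of mass-transport type. Fluctuation bounds of the first kind were used to exclude pairs of large components by Aizenman, Kesten and Newman [1] and by Alon, Benjamini and Stacey [2]. Hutchcroft [12] used a related bound, the two-ghost inequality, to reprove and quantify Berger's theorem that there is no critical percolation for $d<s<2d$. What we believe to be new is the application to the event $\{D(x,y)\le 2n+1\}$. It gives an estimate that is uniform in $n$, so that connectivity and distance can be handled in the same induction.

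The lower bound is not new. Its recursion is due to Trapman [15], and Proposition 4.4 is essentially Theorem 3.1 of [7]; see also [13]. We only shorten the solution of the recursion. With all nearest-neighbor bonds occupied, (1.5) is a theorem of Biskup and Lin [9]. We are not aware of an earlier proof of (1.5) without that assumption.

## 2. Main ideas of the proof.

### 2.1. *Upper bound.*

Say that a site is dense at scale $L$ if it reaches, in $n$ steps, a not too small fraction of the sites within distance $L$. Take two dense sites $x,y$ at distance about $L'$, and let $U,V$ be the sets they reach. One expects roughly $\mu=L^{2d}(L')^{-s}$ occupied bonds between $U$ and $V$. This is large if $L'$ is somewhat smaller than $L^{2d/s}$, and any one such bond gives $D(x,y)\le2n+1$. The obstacle is that $U$ and $V$ depend on the very bonds in question.

We make no attempt to remove this dependence. If $D(x,y)>2n+1$, then *every* bond between $U$ and $V$ is pivotal for the increasing event $\{D(x,y)\le2n+1\}$. But for any increasing event, the expected fraction of the bonds between the two boxes that are vacant and pivotal is $O(\mu^{-1/2})$. Hence a dense site typically reaches most of the dense sites within distance $L'$ in $2n+1$ steps. By translation invariance there are typically many of these, so the site is dense at scale $L'$.

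The errors do not depend on $n$. At the first scale we may therefore take $n$ as large as we please, and the mere connectedness of $\mathscr C_\infty$ starts the induction.

### 2.2. *Lower bound.*

A path of fewer than $n$ steps from $0$ to $x$ has a bond of length at least $|x|/n$. Cutting the path there bounds $\mathbb P(D(0,x)<n)$ in terms of the expected volumes of two chemical balls whose radii add up to at most $n$. Summing over $x$ gives a recursion for these volumes. By concavity the worst case is that of equal radii, which produces the same exponent $\Delta$.

## 3. Two general estimates.

Let $\omega^e$ be the configuration obtained from $\omega$ by making $e$ occupied. We call $e$ a *vacant pivotal* bond for an increasing event $\mathcal A$ if $\omega\notin\mathcal A$ and $\omega^e\in\mathcal A$.

LEMMA 3.1. *Let $\mathcal A$ be an increasing event and let $E$ be a finite set of bonds with $p_e\ge p>0$ for all $e\in E$. The number $N$ of vacant pivotal bonds for $\mathcal A$ in $E$ satisfies*

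$$(3.1)\qquad \mathbb E N\le\sqrt{\#E/p}.$$

PROOF. The event $\{\omega^e\in\mathcal A\}$ contains $\mathcal A$, coincides with it when $\omega_e=1$, and is independent of $\omega_e$. Hence

$$\mathbb P(\omega\notin\mathcal A,\ \omega^e\in\mathcal A)=\mathbb P(\omega^e\in\mathcal A)-\mathbb P(\mathcal A)=\mathbb E\bigl[1_{\mathcal A}\,(\omega_e/p_e-1)\bigr].$$

Thus $\mathbb EN=\mathbb E[1_{\mathcal A}Z]\le(\mathbb EZ^2)^{1/2}$, where $Z=\sum_{e\in E}(\omega_e/p_e-1)$. The terms of $Z$ are independent and centered, with variance at most $1/p$. $\square$

Note that $\mathcal A$ may depend on bonds outside $E$.

For real $L\ge1$, put $\Lambda_L(x)=\{y\in\mathbb Z^d:|y-x|\le L\}$ and $\Lambda_L=\Lambda_L(0)$. Then $\#\Lambda_L\le(3L)^d$.

LEMMA 3.2. *Let $S$ be a random subset of $\mathbb Z^d$ with translation-invariant law. For all $L\ge1$ and $t>0$,*

$$(3.2)\qquad \mathbb P\bigl(0\in S,\ \#(S\cap\Lambda_L)\le t\bigr)\le t/L^d.$$

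PROOF. Call $x$ *lonely* if $x\in S$ and $\#(S\cap\Lambda_L(x))\le t$. The cube $Q=[0,L]^d\cap\mathbb Z^d$ lies in $\Lambda_L(x)$ for each $x\in Q$. So if $Q$ contains a lonely site, it contains at most $t$ sites of $S$. In every case, $Q$ contains at most $t$ lonely sites. Take expectations and use $\#Q\ge L^d$. $\square$

## 4. Proof of main result.

Each of the two propositions below assumes a one-sided power bound in place of (1.2). In both, $s\in(d,2d)$ and $\Delta=\Delta(s,d)$. We write

$$\lambda=2d/s\in(1,2),\qquad\text{so that}\qquad\lambda^\Delta=2.$$

The letter $C$ denotes positive constants that may change from line to line. They depend only on $d$, $s$ and the constants in the assumed power bound.

### 4.1. *Upper bound.*

PROPOSITION 4.1. *Suppose that there is almost surely a unique infinite component and that, for some $c_0>0$ and $r_0\ge1$,*

$$(4.1)\qquad p_{xy}\ge c_0|x-y|^{-s}\qquad\text{whenever }|x-y|\ge r_0.$$

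*Then for each $\delta>0$ there is a $K<\infty$ such that*

$$(4.2)\qquad \limsup_{|x|\to\infty}\ \mathbb P\bigl(0,x\in\mathscr C_\infty,\ D(0,x)>K(\log|x|)^\Delta\bigr)\le\delta.$$

For integers $k\ge0$ define

$$(4.3)\qquad L_k=\exp\Bigl\{\lambda^k+\frac{8k}{2d-s}\Bigr\},\qquad M_k=e^{-k}L_k^d.$$

Since $s\lambda=2d$, these scales satisfy

$$(4.4)\qquad L_{k+1}^s=e^{8s/(2d-s)}\,e^{-8k}L_k^{2d}.$$

As $M_k\to\infty$, we can fix $k_0$ such that $M_k\ge2\,\#\Lambda_{r_0}$ for all $k\ge k_0$.

DEFINITION 4.1. For integers $k,n\ge0$, let

$$B_k(x,n)=\{y\in\Lambda_{L_k}(x):D(x,y)\le n\}.$$

The site $x$ is *$(k,n)$-dense* if $\#B_k(x,n)\ge M_k$. The set of such sites is denoted by $\mathscr D_k(n)$.

The paths in this definition are free to leave $\Lambda_{L_k}(x)$. The law of $\mathscr D_k(n)$ is translation invariant. We first show that two dense sites are likely to be close in the graph.

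LEMMA 4.2. *For all $k\ge k_0$, $n\ge0$ and $x\in\Lambda_{L_{k+1}}$,*

$$(4.5)\qquad \mathbb P\bigl(0,x\in\mathscr D_k(n),\ D(0,x)>2n+1\bigr)\le Ce^{-2k}.$$

PROOF. Let $E$ be the set of bonds $\{u,v\}$ with $u\in\Lambda_{L_k}$, $v\in\Lambda_{L_k}(x)$ and $|u-v|\ge r_0$. There are at most $(3L_k)^{2d}$ of them, and each has $p_e\ge c_0(3L_{k+1})^{-s}$. Let $N$ count the vacant pivotal bonds in $E$ for the increasing event $\{D(0,x)\le2n+1\}$. By Lemma 3.1 and (4.4),

$$\mathbb EN\le CL_k^dL_{k+1}^{s/2}\le Ce^{-4k}L_k^{2d}=Ce^{-2k}M_k^2.$$

On the event in (4.5), the sets $U=B_k(0,n)$ and $V=B_k(x,n)$ are disjoint and have at least $M_k$ sites each. Every bond between them is vacant pivotal, since occupying it makes $D(0,x)\le n+1+n$. By the choice of $k_0$, each $u\in U$ is at distance at least $r_0$ from at least $M_k/2$ sites of $V$. Hence $N\ge M_k^2/2$ on this event, and Markov's inequality gives (4.5). $\square$

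Next we show that density passes from one scale to the next.

LEMMA 4.3. *For all $k\ge k_0$ and $n\ge0$,*

$$(4.6)\qquad \mathbb P\bigl(0\in\mathscr D_k(n)\setminus\mathscr D_{k+1}(2n+1)\bigr)\le Ce^{-k}.$$

PROOF. Let $X$ be the number of sites $x\in\mathscr D_k(n)\cap\Lambda_{L_{k+1}}$, and let $Y$ be the number of these with $D(0,x)>2n+1$. If $0\notin\mathscr D_{k+1}(2n+1)$, then $X-Y<M_{k+1}$, so $X\le2M_{k+1}$ or $Y\ge M_{k+1}$. By Lemma 3.2,

$$\mathbb P\bigl(0\in\mathscr D_k(n),\ X\le2M_{k+1}\bigr)\le2e^{-(k+1)}.$$

By Markov's inequality and Lemma 4.2,

$$\mathbb P\bigl(0\in\mathscr D_k(n),\ Y\ge M_{k+1}\bigr)\le\frac{(3L_{k+1})^d}{M_{k+1}}\,Ce^{-2k}\le Ce^{-k}.$$

Adding the two bounds proves (4.6). $\square$

PROOF OF PROPOSITION 4.1. Fix $m\ge k_0$. On $\{0\in\mathscr C_\infty\}$, uniqueness of the infinite component implies that $B_m(0,n)$ increases to the finite set $\mathscr C_\infty\cap\Lambda_{L_m}$ as $n\to\infty$. So, by Lemma 3.2,

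$$\lim_{n\to\infty}\mathbb P\bigl(0\in\mathscr C_\infty\setminus\mathscr D_m(n)\bigr)=\mathbb P\bigl(0\in\mathscr C_\infty,\ \#(\mathscr C_\infty\cap\Lambda_{L_m})<M_m\bigr)\le e^{-m}.$$

Choose $n_m$ with $\mathbb P(0\in\mathscr C_\infty\setminus\mathscr D_m(n_m))\le2e^{-m}$. Put $n_{k+1}=2n_k+1$ for $k\ge m$, and let

$$\mathscr D=\mathscr C_\infty\cap\bigcap_{k\ge m}\mathscr D_k(n_k).$$

Summing (4.6) over $k\ge m$, we get

$$(4.7)\qquad \mathbb P(0\in\mathscr C_\infty\setminus\mathscr D)\le Ce^{-m},$$

where $C$ depends on neither $m$ nor $n_m$.

Given $x$ with $|x|>L_m$, let $k\ge m$ be such that $L_k<|x|\le L_{k+1}$. With $K=2^{1-m}(n_m+1)$ we have

$$2n_k+1<K2^k=K(\lambda^k)^\Delta\le K(\log|x|)^\Delta.$$

Since $k\to\infty$ as $|x|\to\infty$, Lemma 4.2 yields

$$(4.8)\qquad \lim_{|x|\to\infty}\mathbb P\bigl(0,x\in\mathscr D,\ D(0,x)>K(\log|x|)^\Delta\bigr)=0.$$

By (4.7), applied at $0$ and at $x$, the left-hand side of (4.2) is at most $2Ce^{-m}$. This is less than $\delta$ for large $m$. $\square$

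### 4.2. *Lower bound.*

PROPOSITION 4.4. *Suppose that $p_{xy}\le C_0|x-y|^{-s}$ for some $C_0\ge1$ and all $x\ne y$. Then for all integers $n\ge2$ and all $x\ne0$,*

$$(4.9)\qquad \mathbb P\bigl(D(0,x)<n\bigr)\le|x|^{-s}\exp\{Cn^{1/\Delta}\}.$$

*In particular, there is a $c_1>0$ such that $\mathbb P(D(0,x)<c_1(\log|x|)^\Delta)\to0$ as $|x|\to\infty$.*

Before proving this we deduce the main theorem.

PROOF OF THEOREM 1.1. Choose $d<s_1<s<s_2<2d$ with $\Delta(s_1,d)>\Delta-\varepsilon$ and $\Delta(s_2,d)<\Delta+\varepsilon$. By (1.2) and (1.3), we have $|x|^{-s_2}\le p_{0x}\le|x|^{-s_1}$ for all large $|x|$. So Proposition 4.4 applies with exponent $s_1$, and Proposition 4.1 applies with exponent $s_2$ and any $\delta>0$. They show that, as $|x|\to\infty$,

$$\mathbb P\bigl(D(0,x)<(\log|x|)^{\Delta-\varepsilon}\bigr)\to0\qquad\text{and}\qquad\mathbb P\bigl(0,x\in\mathscr C_\infty,\ D(0,x)>(\log|x|)^{\Delta+\varepsilon}\bigr)\to0.$$

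Since $\mathscr C_\infty$ is almost surely nonempty, translation invariance gives $\theta=\mathbb P(0\in\mathscr C_\infty)>0$. The Harris–FKG inequality gives $\mathbb P(0,x\in\mathscr C_\infty)\ge\theta^2$, and (1.4) follows. $\square$

PROOF OF PROPOSITION 4.4. For $n\ge1$ let $V_n=\sum_x\mathbb P(D(0,x)<n)$, so that $V_n\ge V_1=1$. Define $R_n\ge1$ by

$$(4.10)\qquad R_1=1,\qquad R_n^s=C_0n^s\sum_{i=1}^{n-1}V_iV_{n-i}\quad(n\ge2).$$

Suppose that $x\ne0$ and $D(0,x)<n$. A shortest path from $0$ to $x$ has a step, say the $i$th, from a site $u$ to a site $v$ with $|u-v|\ge|x|/n$. The events $\{D(0,u)<i\}$, $\{\omega_{uv}=1\}$ and $\{D(v,x)<n-i\}$ are then witnessed by disjoint sets of bonds. We apply the BK inequality to paths in a finite box and let the box grow. Summing over $i,u,v$ gives

$$(4.11)\qquad \mathbb P\bigl(D(0,x)<n\bigr)\le C_0\Bigl(\frac n{|x|}\Bigr)^s\sum_{i=1}^{n-1}\sum_{u,v}\mathbb P\bigl(D(0,u)<i\bigr)\,\mathbb P\bigl(D(v,x)<n-i\bigr)=\Bigl(\frac{R_n}{|x|}\Bigr)^s.$$

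Because $s>d$, it follows that

$$(4.12)\qquad V_n\le\#\Lambda_{R_n}+\sum_{|x|>R_n}(R_n/|x|)^s\le CR_n^d.$$

This also holds for $n=1$, and by induction all $R_n$ and $V_n$ are finite.

Inserting (4.12) into (4.10) gives $R_n^s\le Cn^{s+1}\max_{0<i<n}(R_iR_{n-i})^d$. As $d/s=\lambda/2$, the numbers $a_n=\log R_n$ satisfy, for some constant $A>0$,

$$(4.13)\qquad a_1=0,\qquad a_n\le A\log(1+n)+\lambda\max_{0<i<n}\frac{a_i+a_{n-i}}2\quad(n\ge2).$$

By Lemma A.1, $a_n\le Cn^{1/\Delta}$, so (4.11) implies (4.9). For the last assertion take $n=\lceil c_1(\log|x|)^\Delta\rceil$. If $c_1$ is small, the right-hand side of (4.9) is at most $|x|^{-s/2}$ for large $|x|$. $\square$

### 4.3. *Pure power decay.*

PROOF OF THEOREM 1.2. Both propositions now apply with the exponent $s$ itself, and the conditioning is handled as before. It remains to make the constant in the upper bound independent of $\delta$.

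In the proof of Proposition 4.1, fix $m$ so large that (4.7) gives $\mathbb P(0\in\mathscr D)>0$. This also fixes $K$. By ergodicity, $\mathscr D$ is almost surely a nonempty subset of $\mathscr C_\infty$. Hence for each $\delta>0$ there is an $R\ge1$ such that

$$\mathbb P\bigl(0\in\mathscr C_\infty,\ \text{no }z\in\mathscr D\cap\Lambda_R\text{ has }D(0,z)\le R\bigr)\le\delta.$$

Use this bound at $0$ and at $x$, and apply (4.8), after translation, to each of the boundedly many pairs in $\Lambda_R\times\Lambda_R(x)$. The triangle inequality gives

$$\limsup_{|x|\to\infty}\ \mathbb P\Bigl(0,x\in\mathscr C_\infty,\ D(0,x)>2R+K\bigl(\log(|x|+2R)\bigr)^\Delta\Bigr)\le2\delta.$$

Since $\delta$ is arbitrary, (1.5) holds with $c_2=2K$. $\square$

## APPENDIX

LEMMA A.1. *Let $\lambda=2^{1/\Delta}\in(1,2)$. If $(a_n)$ satisfies* (4.13)*, then $a_n\le Cn^{1/\Delta}$ for all $n\ge1$, where $C$ depends only on $A$ and $\lambda$.*

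PROOF. For $t\ge0$ let

$$(A.1)\qquad F(t)=\sum_{j\ge0}\lambda^j\log(1+2^{-j}t).$$

This function is finite, increasing and concave, and $F(t)=\log(1+t)+\lambda F(t/2)$. We have $a_1\le AF(1)$. If $a_i\le AF(i)$ for all $i<n$, then (4.13) and concavity give

$$a_n\le A\log(1+n)+A\lambda F(n/2)=AF(n).$$

So $a_n\le AF(n)$ for all $n$. Finally, let $J$ be the integer with $2^{J-1}<n\le2^J$. Then

$$F(n)\le F(2^J)\le\lambda^J\sum_{j\in\mathbb Z}\lambda^j\log(1+2^{-j}).$$

The series converges because $1<\lambda<2$, and $\lambda^J\le\lambda n^{1/\Delta}$. $\square$
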